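# The directed set $\omega^{\omega_1}$ need not be Tukey top

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou, Moore and Serafin asked whether ZFC proves that $\omega^{\omega_1}$ has the largest Tukey type among directed sets of its size. We show that it does not. In the usual model of Martin's Axiom with $2^{\aleph_0}=2^{\aleph_1}=\aleph_3$, every family of $\aleph_3$ functions from $\omega_1$ to $\omega$ has an infinite pointwise bounded subfamily. The value $\aleph_3$ is the least possible. The same model has a regular uniform ultrafilter on $\omega_1$ that extends the club filter and is not Tukey top. No large cardinals are used, and the non-top results extend from $\omega_1$ to any prescribed infinite cardinal.

## 1. Introduction

For directed sets $D$ and $E$, write $D\le_T E$ if some map $D\to E$ sends unbounded sets to unbounded sets. Every directed set of size at most $\lambda$ is Tukey below $([\lambda]^{<\omega},\subseteq)$.

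Let $\theta$ be an infinite cardinal. We consider $\omega^\theta$, ordered pointwise, and uniform ultrafilters on $\theta$, ordered by $\supseteq$. These directed sets have size $2^\theta$. They are called *Tukey top* if they are Tukey equivalent to $[2^\theta]^{<\omega}$.

> **Problem** (Benhamou–Moore–Serafin [3, Question 7.1]). Does ZFC prove that $\omega^{\omega_1}$ is Tukey top?

### Previous results

A family of $2^{\aleph_1}$ pairwise eventually different functions from $\omega_1$ to $\omega_1$ makes $\omega^{\omega_1}$ top. Thus it is top under CH and under $2^{\aleph_1}=\aleph_2$; we recall the argument in Section 5. Baumgartner [1] showed that such large almost disjoint families consistently do not exist. Their absence does not settle the problem: they are absent after adding $\aleph_3$ Cohen reals to a model of GCH, but there the Cohen functions themselves witness that $\omega^{\omega_1}$ is top.

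A positive answer would give $\operatorname{cf}(\omega^{\omega_1})=2^{\aleph_1}$ in ZFC, which is an old problem of Jech and Prikry [7]. They proved this equality under additional hypotheses, for example $2^{\aleph_0}\le\aleph_2$.

For ultrafilters, Isbell [6] constructed top examples in ZFC. Benhamou, Moore and Serafin [3] constructed in ZFC a top ultrafilter extending the club filter on $\omega_1$. They also proved the independence of the statement that every uniform ultrafilter on $\omega_1$ is top. As far as I know, the earlier non-top examples on $\omega_1$ depend on large cardinals.

### New results

A directed set has *calibre $(\nu,\omega)$* if for every sequence $\langle d_\alpha:\alpha<\nu\rangle$ in it there is an infinite $X\subseteq\nu$ such that $\{d_\alpha:\alpha\in X\}$ is bounded. A filter on $\theta$ is *uniform* if all its members have size $\theta$.

**Theorem A.** *Assume GCH, and force $\mathrm{MA}+\mathfrak c=\aleph_3$ by the usual finite support iteration. In the extension, $2^{\aleph_1}=\aleph_3$ and the following hold.*

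1. *$\omega^{\omega_1}$ is not Tukey top. More precisely, $[\lambda]^{<\omega}\le_T\omega^{\omega_1}$ if and only if $\lambda\le\aleph_2$.*
2. *Every uniform filter on $\omega_1$ with a base of size less than $\mathfrak c$ extends to a uniform ultrafilter that is not Tukey top. In particular, some regular ultrafilter extending the club filter is not Tukey top.*

So the problem has a negative answer, assuming only that ZFC is consistent. The next theorem treats other cardinals and allows the continuum to be arbitrarily large.

**Theorem B.** *Assume GCH and let $\kappa\ge\aleph_3$ be regular. There is a ccc extension with $\mathfrak p=\mathfrak c=\kappa$ in which the following hold for every infinite $\theta$ with $\theta^{++}\le\kappa$.*

1. *$2^\theta=\kappa$, and $\omega^\theta$ has calibre $(\theta^{++},\omega)$.*
2. *Every uniform filter on $\theta$ with a base of size less than $\kappa$ extends to a uniform ultrafilter of calibre $(\theta^{++},\omega)$.*
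3. *If $\theta$ is regular and uncountable, then $[\lambda]^{<\omega}\le_T\omega^\theta$ if and only if $\lambda\le\theta^+$.*

*In particular, the directed sets in (1) and (2) are not Tukey top.*

We do not settle the Jech–Prikry problem. We do prove a case of it that I have not seen in the literature. It shows that no model of $\mathfrak p>\aleph_1$ can give a counterexample, however small $\mathfrak d$ is.

**Theorem C.** *If there is an uncountable Q-set, in particular if $\mathfrak p>\aleph_1$, then $\operatorname{cf}(\omega^{\omega_1})=2^{\aleph_1}$.*

### The method

The starting point is Gilton's method for finding bounded subfamilies of a product of regular cardinals [5, Theorem 4.2]. He thins a family so that longer and longer initial segments are frozen, and then bounds the tails by a separate argument. He transfers the conclusion to a ccc extension by bounding each name with a ground model function [5, Corollary 4.3]. That transfer fails when the factors are $\omega$.

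We instead freeze initial segments of the *names*, meaning their projections to initial stages of the iteration. Fodor's lemma replaces Gilton's weakly compact cardinal. Finite supports then produce a cluster point, and $\mathfrak p>\theta$ turns the cluster point into a bounded subsequence.

## 2. Preliminaries

The following fact is standard.

**Fact 2.1.** *For infinite $\nu$, we have $[\nu]^{<\omega}\le_T D$ if and only if $D$ does not have calibre $(\nu,\omega)$.*

*Proof.* If $\varphi$ witnesses the reduction, then $\langle\varphi(\{\alpha\}):\alpha<\nu\rangle$ witnesses failure of the calibre. Conversely, if $\langle d_\alpha:\alpha<\nu\rangle$ witnesses failure, send each finite $u\subseteq\nu$ to an upper bound of $\{d_\alpha:\alpha\in u\}$. An unbounded family of finite sets has infinite union, so its image is unbounded. ∎

The cardinal $\mathfrak p$ is the least size of a family of subsets of $\omega$ whose finite intersections are all infinite but which has no infinite pseudointersection. We use these classical results.

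- The cardinal $\mathfrak p$ is regular, and $2^\theta=\mathfrak c$ for infinite $\theta<\mathfrak p$. MA implies $\mathfrak p=\mathfrak c$.
- In a $\sigma$-centered poset, any family of fewer than $\mathfrak p$ dense sets is met by a filter (Bell [2]).
- Under GCH, for regular $\kappa\ge\aleph_2$, there is a finite support ccc iteration of length $\kappa$, with iterands of size less than $\kappa$, that forces $\mathrm{MA}+\mathfrak c=\kappa$ (Solovay–Tennenbaum [9]). Each proper initial stage has a dense subset of size less than $\kappa$. Using only $\sigma$-centered iterands gives $\mathfrak p=\mathfrak c=\kappa$.

Give $\omega^\theta$ the product topology, and let $\mathrm{Fn}(\theta,\omega)$ be the set of finite partial functions from $\theta$ to $\omega$. A point $x$ is a *cluster point* of $\langle x_n:n<\omega\rangle$ if every finite $s\subseteq x$ is contained in $x_n$ for infinitely many $n$.

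**Definition 2.2.** $\mathrm{Cl}(\nu,\theta)$ is the following statement. For every sequence $\langle x_\alpha:\alpha<\nu\rangle$ in $\omega^\theta$, there are $\delta<\nu$ and distinct $\alpha_n<\nu$, for $n<\omega$, such that $x_\delta$ is a cluster point of $\langle x_{\alpha_n}:n<\omega\rangle$.

For the application to ultrafilters, it matters that the cluster point belongs to the given family.

## 3. Freezing names

**Lemma 3.1.** *Let $\kappa$ be regular and uncountable, let $\theta$ be infinite, and suppose $\mu^\theta<\kappa$ for all $\mu<\kappa$. Let $\langle P_\alpha:\alpha\le\kappa\rangle$ be a finite support iteration of ccc posets. Suppose each $P_\alpha$ with $\alpha<\kappa$ has a dense subset of size less than $\kappa$. Then $P_\kappa$ forces $\mathrm{Cl}(\kappa,\theta)$.*

*Proof.* Let $B_\alpha$ be the Boolean completion of $P_\alpha$, regarded as a complete subalgebra of $B_\kappa$. Finite supports and the ccc give three facts.

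- For limit $\gamma\le\kappa$, the union $\bigcup_{\alpha<\gamma}B_\alpha$ is dense in $B_\gamma$.
- If $\operatorname{cf}(\gamma)>\omega$, this union equals $B_\gamma$, because each element is the join of a countable antichain from the union.
- For $\alpha<\kappa$, we have $|B_\alpha|<\kappa$.

For $b\in B_\kappa$, let $h_\alpha(b)$ be the least element of $B_\alpha$ above $b$. If $r\in B_\alpha$ and $r\wedge b=0$, then $h_\alpha(b)\le\neg r$. Therefore
$$
r\in B_\alpha\ \text{ and }\ 0<r\le h_\alpha(b)\quad\Longrightarrow\quad r\wedge b>0. \tag{1}
$$

Let $\langle\dot x_\alpha:\alpha<\kappa\rangle$ be names for elements of $\omega^\theta$. For $s\in\mathrm{Fn}(\theta,\omega)$, put
$$
a_{\alpha,s}=[\![\,\check s\subseteq\dot x_\alpha\,]\!].
$$

*Freezing the projections.* Since $\theta^+\le2^\theta<\kappa$, the ordinals of cofinality $\theta^+$ form a stationary subset of $\kappa$. For each such $\alpha$, consider
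$$
t_\alpha=\langle h_\alpha(a_{\alpha,s}):s\in\mathrm{Fn}(\theta,\omega)\rangle .
$$
It has $\theta$ entries, all in $B_\alpha=\bigcup_{\beta<\alpha}B_\beta$. Hence they all lie in a single $B_\beta$ with $\beta<\alpha$. By Fodor's lemma, one $\beta$ works for stationarily many $\alpha$. Since $|B_\beta|^\theta<\kappa$, there are a stationary set $S\subseteq\kappa$ and elements $e_s$ such that
$$
h_\alpha(a_{\alpha,s})=e_s\qquad\text{for all }\alpha\in S\text{ and all }s. \tag{2}
$$

For each $\alpha$, the $\theta$ elements $a_{\alpha,s}$ lie in a single $B_\xi$ with $\xi<\kappa$. After intersecting $S$ with a club, we may therefore assume
$$
a_{\alpha,s}\in B_{\alpha'}\qquad\text{for all }\alpha<\alpha'\text{ in }S\text{ and all }s. \tag{3}
$$

*Finding the cluster point.* Take $\alpha_0<\alpha_1<\cdots$ in $S$, and let $\gamma=\sup_n\alpha_n$. We claim that for all $s$ and all $m<\omega$,
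$$
e_s\le\bigvee_{n\ge m}a_{\alpha_n,s}. \tag{4}
$$

Write $u$ for the join on the right. By (2) and (3), both $e_s$ and $u$ belong to $B_\gamma$. Suppose $e_s\wedge\neg u>0$. By density, there are $n\ge m$ and $r\in B_{\alpha_n}$ with $0<r\le e_s\wedge\neg u$. By (2), $r\le h_{\alpha_n}(a_{\alpha_n,s})$. So (1) gives $r\wedge a_{\alpha_n,s}>0$, contradicting $r\le\neg u$. This proves (4).

Now take any $\delta\in S$. By (2), $a_{\delta,s}\le e_s$ for every $s$. By (4), it is forced that every finite $s\subseteq\dot x_\delta$ is contained in $\dot x_{\alpha_n}$ for infinitely many $n$. ∎

For Theorem B we need a threshold that does not depend on the length of the iteration. Here we freeze types one step at a time, as in the construction of end-homogeneous sequences in the Erdős–Rado theorem.

**Lemma 3.2.** *Suppose $P$ has a dense subset $\bigcup_{k<\omega}R_k$ such that no $R_k$ contains an infinite antichain of $P$. Let $\theta$ be infinite, and let $\nu=(2^\theta)^+$, computed in the ground model. Then $P$ forces $\mathrm{Cl}(\nu,\theta)$.*

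*Proof.* The poset $P$ is ccc, so it preserves cardinals. Let $\langle\dot x_\alpha:\alpha<\nu\rangle$ be names for elements of $\omega^\theta$. For $\alpha<\nu$ and finite $u\subseteq\nu$, let $t(\alpha,u)$ be the set of pairs $(k,s)\in\omega\times\mathrm{Fn}(\theta,\omega)$ such that some condition in $R_k$ forces
$$
s\subseteq\dot x_\alpha\quad\text{and}\quad s\not\subseteq\dot x_\beta\ \text{ for all }\beta\in u.
$$

The function $t$ has at most $2^\theta$ values. For a large regular $\chi$, take $M\prec H(\chi)$ of size $2^\theta$ that contains $t$ and every value of $t$. Fix $\delta\in\nu\setminus M$. Recursively choose distinct $\alpha_n\in M\cap\nu$ such that
$$
t(\alpha_n,u)=t(\delta,u)\qquad\text{for all }u\subseteq\{\alpha_l:l<n\}. \tag{5}
$$
This is possible by elementarity. The finitely many sets $u$ and values $t(\delta,u)$ belong to $M$, and $\delta$ is a solution different from the earlier $\alpha_l$.

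We claim that $\dot x_\delta$ is forced to be a cluster point of $\langle\dot x_{\alpha_n}:n<\omega\rangle$. Otherwise there are $s$, $m$, $k$ and $p\in R_k$ such that $p$ forces $s\subseteq\dot x_\delta$ and $s\not\subseteq\dot x_{\alpha_n}$ for all $n\ge m$.

For $n\ge m$, let $u_n=\{\alpha_l:m\le l<n\}$. Then $p$ witnesses $(k,s)\in t(\delta,u_n)$. By (5), some $p_n\in R_k$ witnesses $(k,s)\in t(\alpha_n,u_n)$. If $m\le l<n$, then $p_l$ forces $s\subseteq\dot x_{\alpha_l}$, while $p_n$ forces the opposite. So $\{p_n:n\ge m\}$ is an infinite antichain in $R_k$, a contradiction. ∎

The next lemma is standard.

**Lemma 3.3.** *Every finite support iteration of $\sigma$-centered posets satisfies the hypothesis on $P$ in Lemma 3.2.*

*Proof.* For each iterand, fix names for centered sets with $\dot Q_\xi=\bigcup_{k<\omega}\dot Q_{\xi,k}$. Call $p$ *determined* if for each $\xi$ in its support there is a label $k_\xi<\omega$ such that $p\restriction\xi$ forces $p(\xi)\in\dot Q_{\xi,k_\xi}$.

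Determined conditions are dense, by induction on the length of the iteration: first decide a label for the last coordinate of the support, and then extend the part below it to a determined condition.

Two determined conditions whose labels agree on the intersection of their supports are compatible. A common extension is built by recursion along the union of the supports, using centeredness at the common coordinates.

Fix labels for each determined condition, and classify these conditions by their finite sequences of labels, listed in increasing order of coordinates. There are countably many classes.

Consider an infinite sequence of conditions from one class. Pass to a subsequence on which, for each $l$, the $l$-th point of the support is either constant or one-to-one. Take the first condition, and a later one whose nonconstant points avoid the support of the first. Every common coordinate occupies the same position in both supports, so it has the same label in both. The two conditions are therefore compatible. ∎

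## 4. From cluster points to bounds

**Lemma 4.1.** *If $\theta<\mathfrak p$ and $\mathrm{Cl}(\nu,\theta)$ holds, then $\omega^\theta$ has calibre $(\nu,\omega)$.*

*Proof.* Given $\langle x_\alpha:\alpha<\nu\rangle$, take $\delta$ and $\alpha_n$ as in Definition 2.2. For $i<\theta$, let
$$
E_i=\{n<\omega:x_{\alpha_n}(i)=x_\delta(i)\}.
$$
All finite intersections of these sets are infinite. Since $\theta<\mathfrak p$, there is an infinite $X\subseteq\omega$ with $X\setminus E_i$ finite for every $i$. Each set $\{x_{\alpha_n}(i):n\in X\}$ is then finite. The maxima of these sets define a pointwise bound for $\{x_{\alpha_n}:n\in X\}$. ∎

For ultrafilters, we arrange that a sequence of members clustering at a member has a bounded subsequence. This is modeled on the basic orders of Solecki and Todorčević [8], and on their use for P-points on $\omega$ by Dobrinen and Todorčević [4]. We identify subsets of $\theta$ with their characteristic functions.

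**Lemma 4.2.** *Let $\theta<\mathfrak p$ be infinite, and let $\mathcal F$ be a uniform filter on $\theta$ with a base $\mathcal B$ of size less than $\mathfrak p$. Suppose $A,A_0,A_1,\ldots\in\mathcal F$ and $A$ is a cluster point of $\langle A_n:n<\omega\rangle$. Then there is an infinite $X\subseteq\omega$ such that $\mathcal F\cup\{\bigcap_{n\in X}A_n\}$ generates a uniform filter.*

*Proof.* Let $Q$ consist of the pairs $(a,w)$ of finite sets with
$$
a\subseteq\omega,\qquad w\subseteq A\cap\bigcap_{n\in a}A_n.
$$
A condition is stronger if both coordinates are larger. Finitely many conditions with the same first coordinate have a common extension, so $Q$ is $\sigma$-centered.

For each $m<\omega$, the conditions with $a\not\subseteq m$ are dense. Indeed, $w$ is a finite subset of the cluster point $A$, so $w\subseteq A_n$ for infinitely many $n$.

Fix $Y\in\mathcal B$. Since $\mathcal F$ is uniform, a recursion of length $\theta$ gives pairwise distinct points
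$$
\xi^Y_{j,n}\in Y\cap A\cap A_0\cap\dots\cap A_n\qquad(j<\theta,\ n<\omega).
$$
The sets $Z^Y_j=\{\xi^Y_{j,n}:n<\omega\}$, for $j<\theta$, are pairwise disjoint subsets of $Y$. For each $j$, the conditions with $w\cap Z^Y_j\ne\emptyset$ are dense, since we can add $\xi^Y_{j,n}$ to $w$ whenever $a\subseteq n+1$.

We have listed fewer than $\mathfrak p$ dense sets. Take a filter on $Q$ meeting all of them. Let $X$ and $W$ be the unions of its first and second coordinates. Then $X$ is infinite. Any two conditions in the filter have a common extension, so $W\subseteq\bigcap_{n\in X}A_n$. Finally, $W$ meets every $Z^Y_j$, so $|W\cap Y|=\theta$ for all $Y\in\mathcal B$. ∎

**Lemma 4.3.** *Suppose $\aleph_0\le\theta<\mathfrak p=\mathfrak c$ and $\mathrm{Cl}(\nu,\theta)$ holds. Then every uniform filter on $\theta$ with a base of size less than $\mathfrak c$ extends to a uniform ultrafilter of calibre $(\nu,\omega)$.*

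*Proof.* The cardinal $\mathfrak c$ is regular, and $(2^\theta)^{\aleph_0}=\mathfrak c$. List all sequences $(A,A_0,A_1,\ldots)$ of subsets of $\theta$ in order type $\mathfrak c$, with each sequence occurring cofinally often.

Starting with the given filter, build an increasing chain $\langle\mathcal F_\xi:\xi<\mathfrak c\rangle$ of uniform filters, taking unions at limits. At step $\xi$, consider the $\xi$-th sequence and do two things.

1. If all its terms lie in $\mathcal F_\xi$ and $A$ is a cluster point of $\langle A_n:n<\omega\rangle$, add the intersection supplied by Lemma 4.2.
2. Add either $A$ or $\theta\setminus A$, keeping the filter uniform.

The second step is always possible. Otherwise there would be members $Y,Y'$ of the filter with $|Y\cap A|<\theta$ and $|Y'\setminus A|<\theta$, and then $|Y\cap Y'|<\theta$. Each step adds at most two generators, so every $\mathcal F_\xi$ has a base of size less than $\mathfrak c$.

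The union $\mathcal U$ of the chain is a uniform ultrafilter. Let $\langle C_\alpha:\alpha<\nu\rangle$ be a sequence in $\mathcal U$. By $\mathrm{Cl}(\nu,\theta)$, some $C_\delta$ is a cluster point of a sequence $\langle C_{\alpha_n}:n<\omega\rangle$ with distinct indices. These countably many sets all lie in some $\mathcal F_\xi$, and the sequence $(C_\delta,C_{\alpha_0},C_{\alpha_1},\ldots)$ is considered at a later step. Hence $\bigcap_{n\in X}C_{\alpha_n}\in\mathcal U$ for some infinite $X$. This intersection is the required bound in $(\mathcal U,\supseteq)$. ∎

## 5. Proofs of Theorems A and B, and sharpness

The matching lower bound is an elementary almost disjointness argument, for which we claim no novelty. Two functions on a regular cardinal are *eventually different* if they agree only on a bounded set.

**Lemma 5.1.** *Let $\theta$ be regular and uncountable, and suppose $([\theta]^{\aleph_0},\subseteq)$ has a cofinal subset $\mathcal C$ of size $\theta$. If there are $\lambda$ pairwise eventually different functions from $\theta$ to $\theta$, where $\lambda$ is infinite, then $[\lambda]^{<\omega}\le_T\omega^\theta$. In particular, $[\theta^+]^{<\omega}\le_T\omega^\theta$.*

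*Proof.* Let $\langle g_\alpha:\alpha<\lambda\rangle$ be such functions. For $C\in\mathcal C$, fix an injection $e_C:C\to\omega$. Define $f_\alpha:\theta\times\mathcal C\to\omega$ by
$$
f_\alpha(j,C)=
\begin{cases}
e_C(g_\alpha(j))&\text{if }g_\alpha(j)\in C,\\
0&\text{otherwise.}
\end{cases}
$$

Let $X\subseteq\lambda$ be countably infinite. For some $j<\theta$, the values $g_\alpha(j)$ for $\alpha\in X$ are distinct. Choose $C\in\mathcal C$ containing them. Then $\{f_\alpha(j,C):\alpha\in X\}$ is infinite, so $\{f_\alpha:\alpha\in X\}$ is unbounded. Since $|\theta\times\mathcal C|=\theta$, Fact 2.1 gives the reduction.

For the last statement, any $\theta$ functions from $\theta$ to $\theta$ are eventually strictly dominated by a single function. Recursion therefore gives $\theta^+$ pairwise eventually different functions. ∎

**Proof of Theorem A.** Under GCH, $\aleph_2^{\aleph_1}=\aleph_2$. So Lemma 3.1 applies with $\kappa=\aleph_3$ and $\theta=\aleph_1$. The extension satisfies $\mathrm{Cl}(\aleph_3,\aleph_1)$ and $\mathfrak p=\mathfrak c=2^{\aleph_1}=\aleph_3$.

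By Lemma 4.1 and Fact 2.1, $[\lambda]^{<\omega}\not\le_T\omega^{\omega_1}$ for $\lambda\ge\aleph_3$. Lemma 5.1, with $\mathcal C$ the set of countably infinite ordinals, gives the reduction for $\lambda\le\aleph_2$. This proves (1).

Lemma 4.3 and Fact 2.1 give the first statement of (2). For the second, recall that an ultrafilter on $\omega_1$ is *regular* if it contains sets $X_i$, for $i<\omega_1$, such that each point lies in only finitely many $X_i$. Partition $\omega_1$ into stationary sets $T_u$ indexed by $u\in[\omega_1]^{<\omega}$, and put
$$
X_i=\bigcup\{T_u:i\in u\}.
$$
Each point lies in only finitely many $X_i$, and every finite intersection of the $X_i$ is stationary.

Since the forcing is ccc, the club filter is generated by the $\aleph_2$ ground model clubs. Thus the clubs and the $X_i$ generate a uniform filter with a base of size at most $\aleph_2$. Apply the first statement of (2) to this filter. ∎

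**Proof of Theorem B.** Force $\mathfrak p=\mathfrak c=\kappa$ by a finite support iteration of $\sigma$-centered posets. By GCH in the ground model and Lemmas 3.2 and 3.3, the extension satisfies $\mathrm{Cl}(\theta^{++},\theta)$ for every infinite $\theta$.

If $\theta^{++}\le\kappa$, then $\theta<\mathfrak p$, so $2^\theta=\kappa$. Lemmas 4.1 and 4.3 give (1) and (2).

If $\theta$ is also regular and uncountable, then $\theta^{\aleph_0}=\theta$ in the ground model. By the ccc, the ground model countable subsets of $\theta$ remain cofinal in $[\theta]^{\aleph_0}$. So Lemma 5.1 applies in the extension. Together with (1) and Fact 2.1, it gives (3). ∎

**Corollary 5.2.** *If $\omega^{\omega_1}$ is not Tukey top, then $2^{\aleph_1}\ge\aleph_3$. If ZFC is consistent, then the statement "$\omega^{\omega_1}$ is Tukey top" is independent of $\mathrm{ZFC}+\mathrm{MA}+\mathfrak c=\aleph_3$.*

*Proof.* The first statement follows from Lemma 5.1. Theorem A gives one half of the independence.

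For the other half, start with a model of CH and $2^{\aleph_1}=2^{\aleph_2}=\aleph_3$, obtained by adding $\aleph_3$ Cohen subsets of $\omega_1$ to a model of GCH. Fix an injection $c:2^{<\omega_1}\to\omega_1$. The functions $j\mapsto c(x\restriction j)$, for $x\in2^{\omega_1}$, form an eventually different family of size $\aleph_3$.

Since $\aleph_3^{<\aleph_3}=\aleph_3$, the Solovay–Tennenbaum iteration forces $\mathrm{MA}+\mathfrak c=\aleph_3$ over this model. The family remains eventually different, and $2^{\aleph_1}=\aleph_3$ in the extension. By Lemma 5.1, $\omega^{\omega_1}$ is top there. ∎

## 6. The cofinality of $\omega^{\omega_1}$

A *Q-set* is a subset of $2^\omega$ all of whose subsets are relatively $F_\sigma$. It is classical that every subset of $2^\omega$ of size less than $\mathfrak p$ is a Q-set. For $t\in2^{<\omega}$, let $[t]$ be the set of its extensions in $2^\omega$.

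**Proof of Theorem C.** Let $I=\omega_1\times\omega$, and let $\{q_i:i\in I\}$ be a Q-set, listed without repetition. Counting $F_\sigma$ sets gives $2^{\aleph_1}=\mathfrak c$.

The directed set $\omega^I\times\omega^{I\times\omega}$ is isomorphic to $\omega^{\omega_1}$. Suppose it has a cofinal subset $D$ of size less than $\mathfrak c$. For $b=(b_0,b_1)\in D$, define a map on $I$ with countable range by
$$
\pi_b(i)=\bigl(b_0(i),\ q_i\restriction b_1(i,b_0(i))\bigr).
$$

*Claim. Every $x:I\to2$ is constant on the fibers of $\pi_b$ for some $b\in D$.*

For each $\varepsilon<2$, choose closed sets $F^\varepsilon_0\subseteq F^\varepsilon_1\subseteq\cdots$ such that $q_i\in\bigcup_nF^\varepsilon_n$ exactly when $x(i)=\varepsilon$. Choose natural numbers $f_0(i)$ and $f_1(i,n)$ with
$$
q_i\in F^{x(i)}_{f_0(i)},\qquad [q_i\restriction f_1(i,n)]\cap F^{1-x(i)}_n=\emptyset .
$$
Take $b\in D$ above $(f_0,f_1)$, and suppose $\pi_b(i)=\pi_b(i')=(n,t)$. Then $q_{i'}\in[t]\cap F_n^{x(i')}$, whereas $[t]\cap F_n^{1-x(i)}=\emptyset$. Hence $x(i')=x(i)$, which proves the claim.

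For each $b\in D$, choose one representative from each fiber of $\pi_b$, and let $\rho_b:I\to I$ send each point to its representative. The range of $\rho_b$ is countable, so it is contained in $\eta_b\times\omega$ for some $\eta_b<\omega_1$.

Now define $x:I\to2$ one row at a time. At stage $\xi<\omega_1$, the real
$$
\langle x(\rho_b(\xi,n)):n<\omega\rangle
$$
is already defined for every $b\in D$ with $\eta_b\le\xi$. There are fewer than $\mathfrak c$ such reals. Choose the row $\langle x(\xi,n):n<\omega\rangle$ different from all of them.

For each $b\in D$, the functions $x$ and $x\circ\rho_b$ differ on row $\eta_b$. So $x$ is not constant on the fibers of any $\pi_b$, contradicting the claim. ∎
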